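\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
\bf Positivity for Markoff--Hurwitz polynomials\\ and homogeneous exchange patterns
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\small
\noindent
{\sc Abstract}: This article proves that the Laurent polynomials generated by the Markoff--Hurwitz equation have positive coefficients in any number of variables, and that their numerators enumerate colorings of trees. This answers two questions of Propp. Positivity persists when arbitrary squarefree terms with indeterminate coefficients are added to the equation, as conjectured by Fomin and Zelevinsky for quadratic terms and by Gu\'eritaud in general. We then classify the homogeneous exchange patterns of Fomin and Zelevinsky whose exchange polynomials are nonconstant and have nonnegative real coefficients, and prove positivity for all of them.
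\normalsize

\section{Introduction}

The subject of this article is a family of recurrences that exhibit the Laurent phenomenon but lie outside the theory of cluster algebras. The simplest comes from the Markoff--Hurwitz equation $w^2+x^2+y^2+z^2=4wxyz$. Start with four indeterminates, and repeatedly replace one entry of the quadruple by the sum of the squares of the other three, divided by the entry itself. Every entry so obtained is a Laurent polynomial. The recurrence can be written without subtraction, or without division, but neither form shows that these Laurent polynomials are {\it positive}, that is, free of negative coefficients.

For three variables, positivity is the theorem of Propp and his collaborators \cite[Theorem 7.2]{P}, proved by counting perfect matchings. The last section of \cite{P} raises the problems of proving it for four variables and of finding a combinatorial model there. Fomin and Zelevinsky \cite[Theorem 1.10]{FZ} had proved Laurentness with any quadratic form $\sum x_i^2+\sum_{i<j}\alpha_{ij}x_ix_j$ in place of the sum of squares. They obtained it as one case of a result on ``homogeneous exchange patterns'', and conjectured positivity for all the recurrences in their paper. Gu\'eritaud \cite{Gu} gave another proof of positivity in three variables, and conjectured it for equations in $n$ variables that are monic and quadratic in each variable.

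Positivity has since been proved for cluster algebras \cite{LS,GHKK} and for the generalized cluster algebras of Chekhov and Shapiro \cite{CS,R,BLM}. The latter include the case of a quadratic form in three variables \cite{GM}. It has also been proved for the linear members \cite{Gl,GP} of Lam and Pylyavskyy's class of Laurent phenomenon algebras \cite{LP}. Much finer information is available about the coefficients of the three-variable Markoff polynomials \cite{EVW,E,D}. These theorems do not reach the four-variable equation, whose exchange polynomials are nonlinear and have exponent vectors that do not lie on a line.

In section~\ref{sec-shadow} we attach a monomial ``shadow'' to each entry. The shadows obey the tropical form of the recurrence, familiar from the work of Zagier \cite{Z} and Baragar \cite{B}. In section~\ref{sec-pos} we show that each new entry exceeds, coefficient by coefficient, a combination of the other entries with monomial multipliers. (The use of such inequalities is close in spirit to \cite{Gu}.) This proves positivity for any number of variables and arbitrary squarefree terms (Theorem~\ref{thm-main}), which includes the equations of \cite[Theorem 1.10]{FZ} and of \cite{CJW}. In section~\ref{sec-trees} the same inequalities lead to a combinatorial model for the Markoff--Hurwitz polynomials (Theorem~\ref{thm-trees}).

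Sections~\ref{sec-hom} and~\ref{sec-exc} extend positivity to every homogeneous exchange pattern with nonconstant positive exchange polynomials (Theorem~\ref{thm-hom}). The connected patterns turn out to be those of Theorem~\ref{thm-main}, the patterns in two variables, and three exceptional families in three variables. The two-variable patterns and one exceptional family are generalized cluster algebras, and for these we quote \cite{R,BLM}. Everything else is proved from scratch. Section~\ref{sec-other} describes what remains open.

\section{Exchange operations and their shadows}\label{sec-shadow}

Fix $n\ge2$. Write $[n]=\{1,\dots,n\}$ and $t^S=\prod_{l\in S}t_l$. Take an indeterminate $\alpha_S$ for each proper subset $S$ of $[n]$, the empty set included, and put
\begin{equation}\label{eq-P}
P(t)=t_1^2+\dots+t_n^2+\sum_S\alpha_St^S .
\end{equation}
The exchange operation $F_j$ replaces the entry $X_j$ of a tuple $X$ by
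$$X_j'=P(X)|_{X_j=0}\,/\,X_j .$$
We start from a tuple $x$ of indeterminates, and set
$$K=P(x)/x^{[n]},\qquad W(t)=Kt^{[n]}-\sum_S\alpha_St^S .$$
The equation $\sum X_l^2=W(X)$ holds for $X=x$. It is monic and quadratic in $X_j$, and its other root is $X_j'$. So the equation is preserved by the $F_j$, and
\begin{equation}\label{eq-lin}
X_j+X_j'=\partial_jW(X).
\end{equation}
In particular every entry is a Laurent polynomial in $x$ with coefficients in ${\bf Z}[\alpha_S]$. We write $f\ge g$ if $f-g$ is positive.

For example, let $n=4$ and let all $\alpha_S$ vanish. Alternating $F_1$ and $F_2$ gives a sequence with $H_{s+1}=TH_s-H_{s-1}$, where
$$T=m+m^{-1}+\frac{x_3^2+x_4^2}{x_1x_2},\qquad m=\frac{x_2}{x_1}.$$
Rewriting the recurrence as
$$H_{s+1}-mH_s=m^{-1}(H_s-mH_{s-1})+(T-m-m^{-1})H_s$$
shows that the inequality $H_s\ge mH_{s-1}\ge0$ propagates. We need the analogue of $m$ when all $n$ operations are mixed.

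Since the $F_j$ are involutions, it is enough to consider words $i_1,i_2,\dots$ in which consecutive letters differ. Step $r$ applies $F_{i_r}$, and $X^{(r)}$ is the tuple at time $r$. Let $y^{(0)}$ be a tuple of multiplicatively independent monomials; until section~\ref{sec-exc} we take $y^{(0)}=x$. Define the {\it shadows\/} $y^{(r)}$ by letting step $r$ replace $y_{i_r}$ by $y_{i_{r+1}}^2/y_{i_r}$. Note that this rule looks one letter ahead. By induction on $r$, the monomial
\begin{equation}\label{eq-kappa}
\kappa=\bigl(y^{(r)}_{i_{r+1}}\bigr)^2\big/\,y_1^{(r)}\cdots y_n^{(r)}
\end{equation}
does not depend on $r$. The {\it multipliers\/} at time $s\ge1$ are the monomials
$$m_k=y_k^{(s-1)}/y_{i_s}^{(s-1)}\qquad(k\ne i_s).$$
They depend only on $i_1,\dots,i_s$.

In discussing the passage from time $s$ to time $s+1$, we always write
$$i=i_s,\qquad j=i_{s+1},\qquad m=m_j .$$
Unadorned symbols refer to time $s$, and primes refer to time $s+1$. The definitions give
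$$y_i=my_j,\qquad m_k=my_k/y_j,\qquad m_i'=m,\qquad m_k'=m_k/m\quad(k\ne i,j).$$

A {\it weight\/} is a homomorphism from the Laurent monomials, parameters included, to the additive reals. The {\it initial form\/} $\ini(f)$ is the sum of the heaviest terms of $f$, and $\ini(fg)=\ini(f)\ini(g)$. We call a parameter {\it very light\/} if its weight is so negative that it enters none of the finitely many initial forms under discussion.

\begin{lemma}\label{lem-weight}
The weights of the shadows at time $s$ may be prescribed arbitrarily. If $y_{i_{s+1}}$ is strictly the heaviest of them, then $y_{i_{r+1}}^{(r)}$ is strictly the heaviest shadow at every time $r\le s$, and each of the first $s$ steps strictly lowers the weight of the shadow it changes.
\end{lemma}

\begin{proof}
The shadows at all times are bases of the same group. If $y_{i_{r+1}}$ is strictly heaviest at time $r$, then $y_{i_r}^{(r-1)}=y_{i_{r+1}}^2/y_{i_r}^{(r)}$ is heavier still. Use descending induction on $r$.
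\end{proof}

Call a tuple $Z$ {\it steep\/} at time $s$ if its entries are positive and
$$Z_i\ge\sum_{k\ne i}m_kZ_k .$$

\begin{lemma}\label{lem-step}
Let $Z$ be steep at time $s$, with $Z_i\ge\tau+\sum_{k\ne i}m_kZ_k$ for some $\tau\ge0$. Then
$$(m+m^{-1})Z_i-Z_j-\tau/m\ \ge\ \sum_{k\ne j}m_k'Z_k .$$
So if $Z_j$ is replaced by anything at least as large as the left-hand side, the new tuple is steep at time $s+1$.
\end{lemma}

\begin{proof}
Divide the hypothesis by $m$ and add $mZ_i-Z_j-\tau/m$ to both sides.
\end{proof}

\section{Markoff--Hurwitz polynomials}\label{sec-pos}

When the $\alpha_S$ vanish, Lemma~\ref{lem-step} does almost all the work. In general, \eqref{eq-lin} subtracts further terms $\alpha_SX^{S\setminus j}$, which have to be absorbed. We will choose a weight for which the initial forms of the entries absorb them exactly, and expand around those initial forms.

\begin{theorem}\label{thm-main}
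For every $n\ge2$, every entry of every tuple obtained from $x$ by the operations $F_1,\dots,F_n$ is a polynomial in the $x_l^{\pm1}$ and the $\alpha_S$ with nonnegative integer coefficients.
\end{theorem}

\begin{proof}
We show by induction on $s\ge1$ that $X$ is steep at time $s$ and that
\begin{equation}\label{eq-loop}
K\prod_{l\ne i,k}X_l\ \ge\ m_k+m_k^{-1}\qquad\hbox{for all }k\ne i .
\end{equation}
For $s=1$ we have $m_k=x_k/x_i$, and both claims are clear from \eqref{eq-P}. Assume them at time $s$.

\smallskip
(1) {\it The initial forms.}
Choose a weight for which $y_j$ is strictly the heaviest shadow at time $s$ and $y_i$ is strictly the next. If $j\in S$, give $\alpha_S$ the weight of $y_j^2/y^S=\kappa\prod_{l\notin S}y_l$. Make the other $\alpha_S$ very light.

For $0\le r\le s$ put $J_r=\{i_{r+1},\dots,i_{s+1}\}$. By \eqref{eq-kappa} and Lemma~\ref{lem-weight}, $\alpha_S(y^{(r)})^S$ is no heavier than $(y^{(r)}_{i_{r+1}})^2$, and the weights are equal exactly when $S\supseteq J_r$.

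Let $Y^{(r)}_l=\ini(X^{(r)}_l)$. We claim that $Y_l^{(r)}\ge y_l^{(r)}$, with equality for $l\in J_r$. This is clear for $r=0$. Suppose it holds at time $r-1$, and let $a=i_r$ and $b=i_{r+1}$. Both lie in $J_{r-1}$, so the initial form of the exchange relation of step $r$ is
\begin{equation}\label{eq-face}
y_aY_a^{(r)}=y_b^2+R_r(Y^{(r-1)}),\qquad R_r(t)=\sum_{S\supseteq J_r,\ a\notin S}\alpha_St^S ,
\end{equation}
where $y_a,y_b$ are taken at time $r-1$. Since $R_r=0$ when $a\in J_r$, the claim follows.

\smallskip
(2) {\it The derivatives at the initial forms.}
Put
$$W_r(t)=\ini(K)\,t^{[n]}-\sum_{S\supseteq J_r}\alpha_St^S ,$$
and let $\partial_U=\prod_{l\in U}\partial_l$. We claim that
\begin{equation}\label{eq-der}
W_r(Y^{(r)})=\bigl(y^{(r)}_{i_{r+1}}\bigr)^2,\qquad \partial_UW_r(Y^{(r)})\ge0\quad\hbox{for all }U\subseteq[n].
\end{equation}
The polynomial $t^U\partial_UW_r-W_r$ is the sum of those $\alpha_St^S$ with $S\supseteq J_r$ and $S\not\supseteq U$. Hence
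\begin{equation}\label{eq-euler}
(Y^{(r)})^U\,\partial_UW_r(Y^{(r)})\ge W_r(Y^{(r)}).
\end{equation}
For $r=0$, the first part of \eqref{eq-der} is the formula for $\ini(K)$. The second follows from \eqref{eq-euler}, because $Y^{(0)}=x$.

Now let $r\ge1$, and keep the notation of \eqref{eq-face}. We have $W_r=W_{r-1}-R_r$. Here $W_{r-1}$ is $t_a$ times a polynomial free of $t_a$, and $R_r$ is free of $t_a$. Write $Y$ for $Y^{(r-1)}$ and $D=\partial_UW_{r-1}(Y)\ge0$. If $a\in U$, then $\partial_UW_r(Y^{(r)})=D$. If $a\notin U$, then
$$\partial_UW_r(Y^{(r)})=\frac{y_b^2+R_r(Y)}{y_a^2}\,D-\partial_UR_r(Y).$$
For empty $U$ we have $D=y_a^2$, so this equals $y_b^2$. For any $U$ it is positive, because $R_r(Y)\ge Y^U\partial_UR_r(Y)$ and, by \eqref{eq-euler}, $Y^UD\ge y_a^2$. This proves \eqref{eq-der}.

\smallskip
(3) {\it Steepness below the top weight.}
Return to time $s$, and write $X=Y+Z$. Both $Y$ and $Z$ are positive, since $X$ is. As $J_s=\{j\}$, the polynomial $V=\partial_jW$ satisfies
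$$V(t)=\partial_jW_s(t)+(K-\ini K)\,t^{[n]\setminus j}.$$
By \eqref{eq-der}, all Taylor coefficients of $V$ at $Y$ are positive, and $V(Y)\ge W_s(Y)/y_j=y_j$. Therefore $T=\partial_iV(X)$ is positive. Since $V$ has degree one in $t_i$, we also get
$$X_j+X_j'=V(X)\ge y_j+TZ_i .$$
The terms of $T$ free of the $\alpha_S$ are those of $K\prod_{l\ne i,j}X_l$. So $T\ge0$ and \eqref{eq-loop} give $T\ge m+m^{-1}$, and
$$X_j'\ge(m+m^{-1})Z_i-Z_j .$$
For $k\ne i,j$, the terms of $m_kX_k$ are lighter than $y_i$. Deleting the terms of top weight from the steepness inequality for $X$ thus leaves
$$Z_i\ge mZ_j+\sum_{k\ne i,j}m_kX_k .$$
Lemma~\ref{lem-step} now yields
\begin{equation}\label{eq-low}
X_j'\ge mZ_i+\sum_{k\ne i,j}m_k'X_k .
\end{equation}

(4) {\it Steepness at the top weight.}
The initial form of the exchange relation of step $s+1$ is $y_j\ini(X_j')=Y_i^2$. Since $Y_i\ge y_i=my_j$, it follows that $\ini(X_j')\ge mY_i$. These terms have the weight of $y_i^2/y_j$, while all terms on the right of \eqref{eq-low} are lighter. We may therefore add $mY_i$ to the right side of \eqref{eq-low}. This says that $X'$ is steep.

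\smallskip
(5) {\it Inequality \eqref{eq-loop} at time $s+1$.}
For $k=i$ neither side has changed. For $k\ne i,j$, put $\Pi=K\prod_{l\ne i,j,k}X_l$. Steepness and \eqref{eq-loop} at time $s$ give
$$\Pi X_i\ge m\,\Pi X_j+m_k\,\Pi X_k\ge m/m_k+m_k/m ,$$
as required.
\end{proof}

\section{Colored trees}\label{sec-trees}

In this section all $\alpha_S$ are zero. Let $H_s$ be the entry created at step $s$. For $s\ge2$,
\begin{equation}\label{eq-H}
H_s=T_sH_{s-1}-X^{(s-1)}_{i_s},\qquad T_s=K\prod_{l\ne i_{s-1},i_s}X_l^{(s-1)} .
\end{equation}
Let $\eta_s=y_{i_s}^{(s-1)}$ be the shadow discarded at step $s$, and put $\mu_s=\eta_s/\eta_{s-1}$. By \eqref{eq-loop}, the monomials $\mu_s$ and $\mu_s^{-1}$ occur in $T_s$.

Each occurs with coefficient exactly 1. Indeed, $T_s$ and $\mu_s$ are constant along a maximal run in which two indices $a,b$ alternate. Take the shadows $y_a,y_b$ just before the run. By \eqref{eq-kappa} and Lemma~\ref{lem-weight}, $y_a/y_b$ and $y_b/y_a$ are the initial forms of $T_s$ for the two orders in which the run could have begun.

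Define rooted trees $\mathcal T_s$ recursively. For each $l\ne i_s$ that occurs among $i_1,\dots,i_{s-1}$, attach to a new root a copy of $\mathcal T_p$, where $p$ is the last such occurrence. Define also the monomial $D_s$ as $(x_1\cdots x_n)^{-1}$ times a factor for each $l\ne i_s$, namely $D_p$ if $l$ has occurred and $x_l$ if not. A {\it coloring\/} is a map $c$ from the nodes of $\mathcal T_s$ to $[n]$, and its {\it value\/} is $D_s\prod_vx_{c(v)}^2$.

The nested subtrees $\mathcal T_s\supset\mathcal T_{s-1}\supset\dots\supset\mathcal T_1$ have roots $v_s,\dots,v_1$, which form the {\it spine}. The other subtrees attached to $v_r$ are its {\it branches}. For $r\ge2$, the {\it letter\/} in position $r$ is the restriction of the coloring to $v_r$ and its branches. Its value is $x_{c(v_r)}^2/x_1\cdots x_n$, times the values of the branches, times those $x_l$ for which $l$ is not among $i_1,\dots,i_r$. So the value of a coloring is $x_{c(v_1)}^2/x_{i_1}$ times the product of the values of its letters.

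We define admissible colorings, and prove the theorem below, by a simultaneous induction on $s$. By the theorem for smaller trees, the letters in position $r$ with admissible branches have generating function $T_r$. Exactly one of them has value $\mu_r$; call it $+$. Exactly one has value $\mu_r^{-1}$; call it $-$. A coloring of $\mathcal T_s$ is {\it admissible\/} if all its branches are admissible, $c(v_1)\ne i_1$, and for $2\le r\le s$ it avoids the following {\it $r$th pattern}.
\begin{itemize}
\item If $i_r$ last occurred at step $p<r$, the pattern is $+-\cdots-$ in positions $p+1,\dots,r$.
\item If $i_r$ has not occurred before, the pattern is $c(v_1)=i_r$ together with $-\cdots-$ in positions $2,\dots,r$.
\end{itemize}

For instance, with $n=4$ and the word $1,2$, the tree has two nodes. The letters $+$ and $-$ are the colors 2 and 1. Of the twelve colorings with $c(v_1)\ne1$, only $(c(v_1),c(v_2))=(2,1)$ is excluded. The remaining eleven account for the Markoff--Hurwitz quadruple $(3,11,1,1)$.

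\begin{theorem}\label{thm-trees}
The Markoff--Hurwitz polynomial $H_s$ is the sum of the values of the admissible colorings of $\mathcal T_s$. Equivalently, its numerator $H_s/D_s$ enumerates these colorings, with a factor $x_l^2$ for each node of color $l$.
\end{theorem}

\begin{proof}
The case $s=1$ is clear. For $s\ge2$, the product $T_sH_{s-1}$ enumerates the colorings that meet every requirement except possibly the avoidance of the $s$th pattern. By \eqref{eq-H}, we must show that those containing this pattern contribute $X_{i_s}^{(s-1)}$.

Suppose $i_s$ last occurred at step $p$. Follow any admissible coloring of $\mathcal T_p$ by $+-\cdots-$. If the result contained the $r$th pattern for some $p<r<s$, that pattern would have to begin with the $+$ in position $p+1$. Then $i_r=i_p=i_s$, contrary to the choice of $p$. So all these colorings are among those counted. The appended letters have total value
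$$\mu_{p+1}\mu_{p+2}^{-1}\cdots\mu_s^{-1}=\eta_{p+1}^2/(\eta_p\eta_s)=1 ,$$
so the contribution is $H_p=X_{i_s}^{(s-1)}$.

If $i_s$ has not occurred before, exactly one coloring contains the $s$th pattern. It contains no earlier pattern, and its value is $(x_{i_s}^2/x_{i_1})\,\eta_1/\eta_s=x_{i_s}$.
\end{proof}

\section{Homogeneous exchange patterns}\label{sec-hom}

Let $P_1,\dots,P_n$ be polynomials in $x_1,\dots,x_n$, and write $P_{ij}=P_i|_{x_j=0}$. Following \cite[Section 5]{FZ}, we say that they form a {\it homogeneous exchange pattern\/} if, for all $i\ne j$:
\begin{itemize}
\item[(a)] $P_i$ does not involve $x_i$ and is not divisible by any variable;
\item[(b)] $P_i$ and $P_{ji}$ are coprime;
\item[(c)] substituting $P_{ji}/x_j$ for $x_j$ in $P_i$ gives $LP_{ji}^{\,b}P_i$, for some integer $b\ge0$ and some scalar multiple $L$ of a Laurent monomial.
\end{itemize}
These are the hypotheses of the Caterpillar Lemma of \cite{FZ} when the exchange polynomials never change. They imply that all compositions of the operations $F_i:x_i\mapsto P_i/x_i$ are given by Laurent polynomials.

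\begin{theorem}\label{thm-hom}
Let $P_1,\dots,P_n$ be a homogeneous exchange pattern of nonconstant polynomials with nonnegative real coefficients. Then every composition of the $F_i$ is given by Laurent polynomials with nonnegative coefficients.
\end{theorem}

Call $i$ and $j$ {\it neighbors\/} if $P_i$ involves $x_j$ or $P_j$ involves $x_i$. Different components of this graph do not interact, so we may assume it is connected. Rescaling the variables by positive constants $c_l$ replaces $P_i$ by $c_i^{-2}P_i(c_1x_1,\dots,c_nx_n)$ and does not affect positivity.

\begin{proposition}\label{prop-class}
After rescaling and renaming the variables, a connected pattern as in Theorem~\ref{thm-hom} is of one of the following kinds, with nonnegative values of the parameters.
\begin{itemize}
\item[\rm(i)] $n\ge3$ and $P_i=P|_{x_i=0}$, with $P$ as in \eqref{eq-P}.
\item[\rm(ii)] $n=2$, and $P_1,P_2$ are monic and palindromic.
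\item[\rm(A)] $P_u=x^4+\beta x^3z+\beta'x^2z^2+\beta xz^3+z^4$, \ $P_x=u+z^2$, \ $P_z=u+x^2$.
\item[\rm(B)] $P_u=x+z$, \ $P_x=z^2+(\gamma u+\eps u^2)z+u^4+\gamma u^3+\delta u^2$,\\
$P_z=x^2+(\gamma u+\eps'u^2)x+u^4+\gamma u^3+\delta u^2$.
\item[\rm(C)] $P_u=x+z$, \ $P_x=z^2+(u^2+\gamma u)z+\lambda u$, \ $P_z=x^2+(u^2+\gamma'u)x+\lambda u$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $d_{ij}$ be the degree of $P_i$ in $x_j$, and let $C_{ij}$ be the coefficient of $x_j^{d_{ij}}$. Comparing the extreme powers of $x_j$ in (c) gives $x_j^{d_{ij}}LP_{ji}^{\,b}=P_{ij}/C_{ij}=P_{ji}^{\,d_{ij}/2}$. Thus
\begin{equation}\label{eq-ext}
P_{ij}^2=C_{ij}^2P_{ji}^{\,d_{ij}},\qquad x_j^{-d_{ij}/2}P_i\ \hbox{ is invariant under }x_j\mapsto P_{ji}/x_j .
\end{equation}
Moreover $d_{ij}=2b$ is even unless $P_{ji}$ is a monomial. (In this proof, monomials may carry scalar coefficients.)

If $d_{ij}>0$ and $d_{ji}=0$, then $P_{ji}=P_j$ is not a monomial, so it divides $P_{ij}$, contradicting (b). So for neighbors both degrees are positive, and $P_{ij},P_{ji}$ have the same irreducible factors. If $n=2$, we rescale so that $P_{12}=P_{21}=1$, and \eqref{eq-ext} gives (ii). Assume from now on that $n\ge3$.

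If $i,j$ are neighbors and $P_{ij}$ is not constant, taking total degrees in \eqref{eq-ext} shows that $d_{ij}d_{ji}\le4$. Equality holds only if $C_{ij}$ and $C_{ji}$ are constants. In particular, if $P_{ij}$ is not a monomial, then $d_{ij}=d_{ji}=2$ and $C_{ij}$ is constant. Next we show:
\begin{quote}
$(*)$ If $i,j$ are neighbors and $P_{ij}$ is a monomial, then its variables correspond exactly to the neighbors of $i$ other than $j$.
\end{quote}
Suppose $k$ is such a neighbor and $x_k$ does not divide $P_{ij}$. Then it does not divide the monomial $C_{ij}$ either, so $P_{ik}$ has at least two terms. Hence $P_i$ has a term $C_{ik}x_k^2$ with $C_{ik}$ constant. This term survives in $P_{ij}$, a contradiction.

By $(*)$ and connectedness, $P_{ij}$ is never constant for neighbors $i,j$. So either $d_{ij}=2$ for all neighbors, or some $d_{ij}$ equals 1.

In the first case $P_{ij}=C_{ij}P_{ji}$ with $C_{ij}$ constant. If $j,k$ are distinct neighbors of $i$, the term $C_{ik}x_k^2$ shows that $k$ is a neighbor of $j$ and that $C_{ik}=C_{ij}C_{jk}$. So the graph is complete, and we can rescale to make every $C_{ij}$ equal to 1. Then $P_{ij}=P_{ji}$, so the $P_i$ are the restrictions of a single polynomial. Each $P_i$ is monic and quadratic in each of its variables, and we obtain (i).

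In the second case, say $d_{12}=1$. Then $P_{21}$, $P_{12}$ and $C_{12}$ are monomials, and $P_1=P_{12}+C_{12}x_2$. By $(*)$ and (a), $C_{12}$ is constant. Let 3 be another neighbor of 1. Then $P_{13}=C_{12}x_2$ is a monomial, and $(*)$ applied to $P_{13}$, $P_{21}$ and $P_{31}$ shows that $n=3$. Rescale so that $P_1=x_2+x_3^a$. By \eqref{eq-ext}, $P_{21}=x_3^{2a}$ and $P_{31}^{\,a}=x_2^2$, so $a$ is 1 or 2.

If $a=2$, then $d_{23}\ge4$, so $d_{23}=4$ and $d_{32}=1$. The same argument shows that $P_3$ is a binomial, and \eqref{eq-ext} gives $P_3=x_2+x_1^2$ and $d_{21}=4$. Now $P_2/(x_1x_3)^2$ is invariant under $x_1\mapsto x_3^2/x_1$ and under $x_3\mapsto x_1^2/x_3$. The composite translates an exponent vector $(p,q)$ by $\pm2(p+q)(1,-1)$, so every term has $p+q=0$. Thus $P_2$ is a palindromic quartic form, and we obtain (A).

If $a=1$, then $d_{23}=d_{32}=2$. So $P_2$ and $P_3$ are monic quadratics in $x_3$ and $x_2$ respectively, with the same nonzero constant term $A(x_1)$. By \eqref{eq-ext}, $d=d_{21}$ is 2 or 4, and the monomials $x_1^px_3^q$ and $x_1^{d-p}x_3^{q+p-d/2}$ have equal coefficients in $P_2$. The only term with $p=0$ is $x_3^2$, and all other terms have $q\le1$. So $P_2$ has the form of $P_x$ in (C) if $d=2$, and in (B) if $d=4$. The same applies to $P_3$. The common term $A$ forces the two values of $d$ to agree, and identifies the shared parameters.
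\end{proof}

Theorem~\ref{thm-main} covers (i). Burcroff, Lee and Mou \cite{BLM} proved that every cluster variable of a generalized cluster algebra is a Laurent polynomial, with nonnegative coefficients, in any cluster and the coefficients of the exchange polynomials. The rank two case with monic palindromic polynomials is due to Rupel \cite{R}, and is exactly (ii). Their theorem also covers (A), which is the generalized cluster algebra with exchange degrees $(4,1,1)$ and exchange matrix
$$\begin{pmatrix}0&-1&1\\4&0&-2\\-4&2&0\end{pmatrix};$$
every mutation negates this matrix and so preserves the exchange polynomials. To finish the proof of Theorem~\ref{thm-hom}, it remains to treat (B) and (C).

\section{Two exceptional patterns}\label{sec-exc}

We treat the parameters as indeterminates, and allow monomials with fractional exponents. In both patterns we put $v=(x+z)/u$, so that $F_u$ interchanges $u$ and $v$. For fixed $u$, the operations $F_x,F_z$ are those of Theorem~\ref{thm-main} with $n=2$, the $\alpha_S$ being positive polynomials in $u$ and the parameters. They preserve the corresponding quantity $P(x,z)/xz$, which we call $T$.

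Each pattern will be converted into a recurrence on triples. We write $k$ for the index other than $i$ and $j$, so that \eqref{eq-kappa} becomes $m=1/(\kappa y_k)$. An entry is {\it original\/} if it has not yet been replaced.

\subsection{Pattern (B)}

The quantity
$$K=\frac{T+2}{u^2}=\frac{u^2+v^2+\gamma(u+v)+\delta+\eps z+\eps'x}{xz}$$
is symmetric in $u$ and $v$, so all three operations preserve it. We have
\begin{equation}\label{eq-B1}
x+z=uv,\qquad (Kx-\eps)z=u^2+v^2+\gamma(u+v)+\delta+\eps'x .
\end{equation}
Eliminating $x$ gives a quadratic equation for $v$. The operation $F_x$ replaces $v$ by the other root $v'$, and
\begin{equation}\label{eq-B2}
v+v'=(Kz-\eps')u-\gamma,\qquad vv'=u^2+\gamma u+\delta+(Kz-\eps'+\eps)z .
\end{equation}
Hence every variable of the pattern occurs in a triple obtained from $(u,v,z)$ by three involutions. The first two replace the first or second entry as in \eqref{eq-B2}. The third replaces $z$ by $uv-z$. It also swaps the roles of $\eps$ and $\eps'$, and we always let $\eps'$ denote the parameter that appears in \eqref{eq-B2} for the current triple. By the symmetry between $x$ and $z$, we may assume $i_1\ne3$.

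Take $y_1^{(0)}=u$, $y_2^{(0)}=x/u$ and $y_3^{(0)}=\kappa z$, where $\kappa=y^{(0)}_{i_1}/\sqrt{xz}$. This agrees with \eqref{eq-kappa}, and $K\ge\kappa^2$. Let $X$ be the current triple with its third entry multiplied by $\kappa$, and put $Q=KX_3/\kappa-\eps'$. Then
$$X_3'=\kappa X_1X_2-X_3,\qquad X_j'=QX_{3-j}-\gamma-X_j\quad(j=1,2).$$

Choose weights as in Lemma~\ref{lem-weight} at a time $s\ge1$; then $x$ is heavier than $z$. If all parameters are very light, then $\ini K=\kappa^2$, and the product formulas in \eqref{eq-B1} and \eqref{eq-B2} show inductively that every entry has its shadow as initial form.

When $j\ne3$ we also use a second weight. Give $\gamma$ the weight of $y_j$ and, if $i=3$, give $\eps$ and $\eps'$ the weight of $\kappa y_3$. The remaining parameters stay very light. The shadows that determine these weights were strictly heavier at earlier stages, so the parameters affect only the initial form of the newest entry. It becomes
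\begin{equation}\label{eq-B3}
\ini X_i=y_i+\tau,\qquad \tau=\begin{cases}m\gamma&\hbox{if }i\ne3,\\ m\gamma+\eps'/\kappa&\hbox{if }i=3.\end{cases}
\end{equation}

Suppose all entries so far are positive. Then $Q\ge0$, by \eqref{eq-B3} if $X_3$ is not original, and by the formula for $K$ if it is. We claim that, unless $X_k$ is the original $u$,
\begin{equation}\label{eq-B4}
\kappa X_k\ge m+m^{-1}\quad\hbox{if }k\ne3,\qquad Q\ge m+m^{-1}\quad\hbox{if }k=3 .
\end{equation}
If $X_k$ is not original, it contains the shadows belonging to both ways of continuing the word after its creation. By \eqref{eq-kappa} these are $y_a/(\kappa y_b)$ and $y_b/(\kappa y_a)$, where $y_a,y_b$ are the other two shadows at that time. One of them is $y_k=1/(\kappa m)$, and \eqref{eq-B4} follows. If $X_k$ is the original $v$, then $i_1=1$ and $\kappa v=\sqrt{x/z}+\sqrt{z/x}$. If $X_3$ is original, then $Q\ge u^2/x+x/u^2$. In both cases the two monomials shown are $m^{\pm1}$.

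Until the index 1 is used, all entries are positive. For the third entries this is Theorem~\ref{thm-main} with $n=2$, and each second entry is the sum of two of them divided by $u$. At the first use of the index 1, the product formula in \eqref{eq-B2} gives
$$uX_1'\ge X_2^2+QX_3/\kappa\ge y_2X_2+y_3X_3 ,$$
so the new triple is steep. We show that steepness persists.

If $j=3$, apply \eqref{eq-B4} and Lemma~\ref{lem-step}. If $j\ne3$, then \eqref{eq-B3} improves steepness to
$$X_i\ge\tau+mX_j+m_kX_k ,$$
because the only term of top weight in $mX_j+m_kX_k$ is $y_i$. When $i\ne3$ we have $X_j'\ge(m+m^{-1})X_i-X_j-\tau/m$, and Lemma~\ref{lem-step} applies again.

Finally let $i=3$. Since $\kappa X_k\tau\ge\eps'X_k+\gamma$, we have
$$X_j'\ge\kappa X_k(X_3-\tau)-X_j\ge m(X_3-\tau)+m_k'X_k .$$
Choose the weight so that $y_k$ is much lighter than $y_3$. The initial form of \eqref{eq-B2} is then
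$$y_j\ini X_j'=(\kappa\ini X_3-\eps'+\eps)\ini X_3/\kappa\ge y_3\ini X_3 .$$
So $\ini X_j'\ge m\ini X_3$. This supplies the missing terms $m\tau$, which have top weight, as in step (4) of Theorem~\ref{thm-main}. Pattern (B) is therefore positive.

\subsection{Pattern (C)}

This family contains one of the examples in \cite[Section 5]{FZ}. Here the invariant is
$$K=\frac{T+2}{u}=\frac{uv(u+v)+\gamma z+\gamma'x+\lambda}{xz}.$$
The operation $F_x$ replaces $v$ by
\begin{equation}\label{eq-C0}
w=\bigl(z(u+v+\gamma)+\lambda\bigr)/x ,
\end{equation}
which is symmetric in $u$ and $v$. So the variables can be laid out on a trivalent planar tree, as in Conway's topograph. The regions around one vertex are labeled $u,v,w$, and that vertex is labeled $z$. The other end of the edge between $u$ and $v$ is labeled $x$. The operations $F_x,F_z$ slide an edge along the boundary of a region, and $F_u$ passes to the region on the other side.

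Every edge carries a relation like $uv=x+z$. Every vertex carries a relation like
\begin{equation}\label{eq-C1}
Kz=u+v+w+\gamma',
\end{equation}
with $\gamma$ and $\gamma'$ alternating from vertex to vertex. As we walk away from $z$, the triple of surrounding regions, starting from $X^{(0)}=(u,v,w)$, therefore satisfies
\begin{align}
X_j+X_j'&=KX_iX_k-2X_i-2X_k-\gamma-\gamma',\label{eq-C2}\\
X_jX_j'&=(X_i+X_k+\gamma)(X_i+X_k+\gamma')+K\lambda .\label{eq-C3}
\end{align}
By the symmetry between $x$ and $z$, we may assume $i_1\ne3$. Take $y_1^{(0)}=u$, $y_2^{(0)}=x/u$ and $y_3^{(0)}=y_{i_1}^{(0)}z/x$, so that $\kappa=y_{i_1}^{(0)}/z$. A bar will denote the result of setting $\gamma=\gamma'=\lambda=0$.

\smallskip
(1) {\it The barred labels.}
Put $\phi_l=\bar X_l^{(0)}/y_l^{(0)}$, so that
$$\phi_1=1,\qquad\phi_2=1+z/x,\qquad\phi_3=(u+v)/y_{i_1}^{(0)},\qquad\bar K=\kappa\phi_2\phi_3 .$$
Define triples $a$ by $a_l^{(0)}=\sqrt{y_l^{(0)}}$ and $a_j'=\sqrt\kappa\,\phi_i\phi_ka_ia_k-a_j$, where $i,k$ are the indices other than $j$. The equation $\sum\phi_la_l^2=\sqrt\kappa\,\phi_2\phi_3a_1a_2a_3$ holds at the start and is preserved. Hence $\phi_ja_ja_j'=\phi_ia_i^2+\phi_ka_k^2$. Comparing with \eqref{eq-C3} and \eqref{eq-C1}, we find that $\bar X_l=\phi_la_l^2$ at all times, and that the barred label of the current vertex is $a_1a_2a_3/\sqrt\kappa$.

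We claim that $a$ is steep for the shadows $\sqrt{y_l}$ at all times $s\ge1$. For $s=1$ this amounts to the inequality $\prod_{l\ne i_1}\phi_l\ge(y_1+y_2+y_3)/y_{i_1}$ at time 0, which is immediate for both values of $i_1$. By Lemma~\ref{lem-step}, steepness persists provided that
\begin{equation}\label{eq-C4}
\sqrt\kappa\,\phi_l\phi_ka_k\ge m^{1/2}+m^{-1/2}\qquad(l\ne k).
\end{equation}
Steepness up to the present gives $a_l\ge\sqrt{y_l}$ for all $l$. If $a_k$ is not original, steepness at its creation and \eqref{eq-kappa} then give \eqref{eq-C4}, even without the factors $\phi$. If $a_k$ is original, we need $\phi_l\phi_k\ge1+m$. There are three cases.
\begin{itemize}
\item If $k=3$, then $m=x/(y_{i_1}^{(0)})^2$ and $\phi_3\ge1+m$.
\item If $k=2$, then $i_1=1$, $m=z/x$ and $\phi_2=1+m$.
\item If $k=1$, then $i_1=2$, $m=z/x$, and both $\phi_2$ and $\phi_3$ are at least $1+m$.
\end{itemize}
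So all barred labels are positive.

Put $K^*=\bar K$ if $X_k$ is original, and $K^*=\kappa$ otherwise. Multiplying two instances of \eqref{eq-C4}, and recalling that $X_i$ is not original, we obtain
\begin{equation}\label{eq-C5}
K^*\bar X_k\ge m+2+m^{-1},\qquad K^*\bar X_i\ge2 .
\end{equation}

(2) {\it The regions.}
We show that $Z=X-\bar X$ is steep. At time 0 only $Z_3$ is nonzero. The first vertex reached has a label $z'\ge z^2/x$. By the analogue of \eqref{eq-C0}, the first new region has a label at least $z'w/z\ge(z/x)w$. This gives steepness at time 1.

At a later step, let $E\ge0$ be the part of $(K-K^*)X_iX_k$ that involves the parameters. Subtracting from \eqref{eq-C2} its barred version gives
$$Z_j'=E+(K^*X_k-2)Z_i+(K^*\bar X_i-2)Z_k-\gamma-\gamma'-Z_j .$$
Choose weights as in Lemma~\ref{lem-weight}, give $\gamma$ and $\gamma'$ the weight of $y_j$, and make $\lambda$ very light. By \eqref{eq-C3}, the initial forms of $X_j$ and $X_k$ are their shadows, while
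$$\ini X_i=m(y_j+\gamma)(y_j+\gamma')/y_j .$$
So steepness improves to $Z_i\ge m(\gamma+\gamma')+mZ_j+m_kZ_k$. Lemma~\ref{lem-step} and \eqref{eq-C5} now give
\begin{equation}\label{eq-C6}
Z_j'\ge E+mZ_i+m_k'Z_k .
\end{equation}
Hence steepness persists, and all region labels are positive.

\smallskip
(3) {\it The vertices.}
First consider the labels $\dots,z_{-1},z_0=z,z_1,\dots$ along the boundary of an original region $U\in\{u,v,w\}$. The labels $z_{\pm1}$ are among $x$, $P_x(u,z)/x$ and $P_x(v,z)/x$, so they are positive. Regard $U$ as an indeterminate. By Theorem~\ref{thm-main} with $n=2$, each $z_r$ is a positive Laurent polynomial in $z,z_1$, and also in $z,z_{-1}$, with coefficients polynomial in $U$ and the parameters.

Since $z_1z_{-1}$ is a polynomial in $z$, $U$ and the parameters, the terms with negative powers of $z_1$ in the first expansion add up to the terms with positive powers of $z_{-1}$ in the second. So $z_r$ is a positive polynomial in $z^{\pm1},z_1,z_{-1},U$ and the parameters. (Expansions of this shape are a basic tool in \cite{LS}.) Hence $z_r$ is positive.

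Any other step of the walk has $X_k$ not original, so $K^*=\kappa$. It leads from a vertex $\zeta$, positive by induction, to $\zeta'=X_iX_k-\zeta$. By \eqref{eq-C1}, with $\gamma_*$ equal to $\gamma$ or $\gamma'$,
$$\kappa\zeta'=X_i+X_k+\gamma_*+\bigl(X_j'-(K-\kappa)X_iX_k\bigr)+(K-\kappa)\zeta .$$
The part of the right side that involves the parameters is positive by \eqref{eq-C6}. The rest is $\kappa\bar\zeta'$, which is positive by step (1). So pattern (C) is positive, and the proof of Theorem~\ref{thm-hom} is complete. \qed

\section{Other directions for exploration}\label{sec-other}

\subsection{Exchange polynomials that change}

We have not proved positivity for general Laurent phenomenon algebras, in which the exchange polynomials themselves mutate. (See \cite{F} for theta functions in that setting.) Positivity of the initial exchange polynomials is not enough. The seed with $P_1=1+t+x_2$ and $P_2=1+t^3+x_1$ produces, in two steps, the variable
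$$\frac{1+t^3+x_1+(1-t+t^2)x_2}{x_1x_2}.$$
Does it suffice that the exchange polynomials of all seeds be positive? Our method depends on linear recurrences like \eqref{eq-lin}, so a new idea seems to be needed.

\subsection{Models with parameters}

Theorem~\ref{thm-trees} assumes that the $\alpha_S$ vanish. A model for the general case would have to give a bijective meaning to step (4) in the proof of Theorem~\ref{thm-main}, where terms discarded in one estimate are recovered from the square of an initial form. It would also be interesting to have a direct bijection, for $n=3$, between admissible colorings and the perfect matchings of \cite{P}.

\end{document}
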